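# Besov priors are optimal among log-concave priors, and no log-concave prior is optimal for edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a log-concave prior can recover a signal in Gaussian white noise. Given any log-concave prior and any orthonormal basis, there is a random series with independent Laplace coefficients that is at least as good, up to a universal constant, on every class closed under shrinking coefficients. This gives an explicit formula for the best achievable risk. We obtain the exact rates for sparse vectors, Besov balls, images of bounded variation, and piecewise constant images in deconvolution and tomography. For images these rates are polynomially slower than minimax. We also find the exact rates for log-concave priors that do not depend on the noise level, which answers a question of Agapiou and Wang.

## 1. Introduction

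Horst, Jahn and Voigtlaender [HJV] characterize the Besov regularity of random wavelet series. Their motivation is Bayesian inversion. There, series with independent Laplace coefficients, called Besov priors, were introduced in [LSS] as a discretization-invariant substitute for the total variation prior [LS]. They are log-concave, which makes the posterior tractable, and they are meant to recover functions with edges.

The regularity of prior draws does not tell us whether they succeed. Can another log-concave prior achieve a better rate? Can any log-concave prior recover edges at the optimal rate? We show that the answer to both questions is no.

### 1.1 Setting

Let $H$ be a real separable Hilbert space. We observe
$$Y=\mathcal Af+\varepsilon W,$$
where $W$ is Gaussian white noise. Except in Theorem 4(a), $\mathcal A$ is the identity.

A prior $\Pi$ is a Borel probability measure on $H$. It is *log-concave* if all its finite-dimensional marginals are. Examples are Gaussian priors, proper total variation priors on any grid, $\ell^1$ priors in any frame, and uniform measures on convex bodies. No independence or symmetry is assumed.

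With $\bar f$ the posterior mean, define the two risks
$$R_1(\Pi,f)=\mathbb E_f\int\|x-f\|^2\,\Pi(dx\mid Y),\qquad R_2(\Pi,f)=\mathbb E_f\|\bar f-f\|^2 .$$
Thus $R_2\le R_1$. Throughout, $\nu\in\{1,2\}$ indexes these risks. For $\mathcal A=I$, Lemma 5(d) below gives
$$\mathbb E_f\,\Pi\Big(\big|\|x-f\|-\sqrt{R_1(\Pi,f)}\big|>M\varepsilon\ \Big|\ Y\Big)\le 4/M^2 .$$
So $\sqrt{R_1}$ is the exact posterior contraction rate whenever $R_1\gg\varepsilon^2$.

For a class $\mathcal F\subset H$ put
$$\mathcal R_\nu(\mathcal F)=\inf_{\Pi\text{ log-concave}}\ \sup_{f\in\mathcal F}R_\nu(\Pi,f).$$
The prior in this infimum may depend on $\varepsilon$, $\mathcal F$ and $\mathcal A$.

### 1.2 What was known

Write $r(\sigma)=\varepsilon^{4\sigma/(2\sigma+d)}$. On a ball of $B^s_{p,q}$ in dimension $d$ with $p<2$, the minimax risk is of order $r(s)$. Linear estimators reach only $r(s')$, where $s'=s+d/2-d/p$ [DJ].

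- Agapiou, Dashti and Helin [ADH] showed, for $d=1$ and sufficient smoothness, that Laplace priors rescaled with $\varepsilon$ attain $r(s)$, up to logarithms when $p>1$. Without rescaling they obtained slower upper bounds, whose sharpness was left open. See also [AS].
- Agapiou and Wang [AW] proved that Gaussian priors cannot beat $r(s')$. They asked whether the rescaling of Laplace priors is an artifact of the proofs. Their upper bounds for inverse problems need $s>d+1$, and they named the low-regularity regime of total variation as a challenge.
- Lower bounds are known for particular non-Gaussian product priors. Examples are the i.i.d. Laplace prior on sparse vectors [CSV, Theorem 7] and $p$-exponential priors on hyperrectangles [ACE].

I know of no earlier lower bound, beyond the minimax bound, that covers all log-concave priors.

### 1.3 Results

Fix an orthonormal basis $(\psi_i)$ and write $f_i=\langle f,\psi_i\rangle$. Write $f'\prec f$ if each $f_i'$ lies between $0$ and $f_i$. Call $\mathcal F$ *solid* if $f'\prec f\in\mathcal F$ implies $f'\in\mathcal F$. The balls of all Besov and Triebel–Lizorkin sequence spaces are solid, including the weighted spaces on $\mathbb R^d$ in [HJV].

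For a nonnegative sequence $t\in\ell^2$, let $L_t$ be the law of $\sum_i t_i\xi_i\psi_i$, where the $\xi_i$ are independent with density $\frac12e^{-|x|}$. Define
$$\Phi_\nu(t,f)=\sum_i\Big[\min\big(f_i^2,\ \varepsilon^4/t_i^2\big)+\varepsilon^2\min(1,t_i/\varepsilon)^{2\nu}\Big].$$

**Theorem 1 (domination).** There is a universal constant $C$ such that, for all $\varepsilon>0$, $f\in H$ and $\nu\in\{1,2\}$, the following hold.

(a) $R_\nu(L_t,f)\le C\,\Phi_\nu(t,f)$ for every $t$.

(b) Let $\Pi$ be log-concave and set $t_i^2=\mathbb E_0\operatorname{Var}(x_i\mid Y)$. Then $t\in\ell^2$ and
$$\Phi_\nu(t,f)\le C\sup_{f'\prec f}R_\nu(\Pi,f').$$

Hence a single Laplace series dominates $\Pi$, up to the factor $C^2$, on all solid classes and for both risks. For every solid class,
$$\mathcal R_\nu(\mathcal F)\asymp\inf_t\,\sup_{f\in\mathcal F}\Phi_\nu(t,f)$$
with universal constants.

This is an analogue for log-concave priors of the reduction of linear estimators to diagonal ones in [DLM].

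**Corollary 2 (sparse vectors).** Let $\mathcal F$ be the set of vectors in $\mathbb R^n$ with at most $k$ nonzero entries, where $1\le k\le n/2$, and let $\varepsilon=1$. Then
$$\mathcal R_1(\mathcal F)\asymp\sqrt{kn},\qquad \mathcal R_2(\mathcal F)\asymp k^{2/3}n^{1/3}.$$

The minimax risk here is of order $k\log(n/k)$.

Next let the basis be $(\psi_{ji})$, with $N_j\asymp2^{jd}$ elements on level $j\ge0$. Let $f_j$ be the vector of level-$j$ coefficients. For $0<p<2$, $0<q\le\infty$ and $s'>0$, consider the Besov ball
$$\mathcal B=\big\{f:\ \|(2^{js'}\|f_j\|_p)_j\|_{\ell^q}\le1\big\}.$$
From now on, rates refer to $\varepsilon\to0$.

**Theorem 3 (Besov balls).**

(a) $\mathcal R_1(\mathcal B)\asymp r(\min(s,2s'))$ and $\mathcal R_2(\mathcal B)\asymp r(\min(s,3s'))$.

(b) Let $\sigma_*$ be the positive root of $\sigma(\sigma+d/2)=s'(\sigma+d)$, and let $\sigma=\min(s,\sigma_*)$. Every log-concave prior that does not depend on $\varepsilon$ satisfies
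$$\limsup_{\varepsilon\to0}\ \sup_{f\in\mathcal B}R_2(\Pi,f)/r(\sigma)>0.$$
The Besov prior with $t_{ji}=2^{-j(\sigma+d/2)}$ satisfies $\sup_{\mathcal B}R_1\lesssim r(\sigma)$.

(c) If log-concave priors $\Pi_\varepsilon$ satisfy $\sup_{\mathcal B}R_2\lesssim r(s)$, then $R_2(\Pi_\varepsilon,0)\gtrsim r(s)$. So they cannot be rate-minimax for two values of $s$.

In (a) and (b), the upper bound carries an extra factor $\log(1/\varepsilon)$ when the two entries of the minimum are equal.

For $p=1$, part (a) says that no log-concave posterior is minimax when $s<d$. Substituting into the quadratic shows that $s'<\sigma_*<\min(2s',s'+d/2)$. In particular $\sigma_*<s$ for $p=1$. So on $B^s_{1,1}$, dependence on the noise level is necessary for every $s$ and every log-concave prior. This answers the rescaling question of [AW] for direct observations.

For images we use the compactly supported wavelets on $\mathbb R^d$ of [HJV], taken sufficiently regular, and keep those whose support meets $[0,1]^d$. Let $\Omega$ be a ball containing their supports and let $H=L^2(\Omega)$. Assume that for some $\kappa\ge0$ the linear map $\mathcal A$ satisfies
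$$\|\mathcal Af\|\asymp\|f\|_{H^{-\kappa}(\mathbb R^d)},\qquad\|\mathcal A^*\mathcal Af\|\lesssim\|f\|_{H^{-2\kappa}(\mathbb R^d)}.\tag{1}$$
This covers the identity and convolutions whose multiplier has modulus $\asymp(1+|\xi|)^{-\kappa}$. It also covers the Radon transform with $\kappa=(d-1)/2$. In that case the first estimate is in [N, §II.5], and the second holds because $\mathcal A^*\mathcal A$ is convolution with $c/|x|$.

We consider two classes of functions $f:\mathbb R^d\to[-1,1]$ supported in $[0,1]^d$. The constant $L$ is fixed and large in terms of $d$ and $\kappa$.

- $\mathcal V$: the total variation of $f$ is at most $L$.
- $\mathcal E$: $f$ is locally constant off a closed set whose $\delta$-neighbourhood has volume at most $L\delta$ for all $\delta\le1$.

**Theorem 4 (edges).**

(a) Under (1), for all $d\ge1$,
$$\mathcal R_1(\mathcal E)\asymp\varepsilon^{2/(d+2\kappa+1/2)},\qquad\mathcal R_2(\mathcal E)\asymp\varepsilon^{2/(d+2\kappa+1/3)}.$$
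The same holds for $\mathcal V$ if $\kappa=0$ and $d\ge2$. Truncated, rescaled Besov priors attain these rates.

(b) Let $\mathcal A=I$, $\mathcal F\in\{\mathcal E,\mathcal V\}$ and $\alpha=(1+\sqrt{1+d^2})/2$. Every log-concave prior that does not depend on $\varepsilon$ satisfies
$$\limsup_{\varepsilon\to0}\ \sup_{f\in\mathcal F}R_2(\Pi,f)/\varepsilon^{2-d/\alpha}>0.$$
The Besov prior with $t_{ji}=2^{-j\alpha}$ satisfies $\sup_{\mathcal F}R_1\lesssim\varepsilon^{2-d/\alpha}$.

In contrast, the posterior *mode* of a suitable Besov prior attains $\varepsilon^{2/(d+2\kappa)}$ on $\mathcal E$ up to logarithms (Section 8). For denoising planar images in $\mathcal V$, the squared errors are as follows. The three middle rows are new.

| Procedure | Best worst-case squared error |
|---|---|
| Linear estimators, including Gaussian posterior means | $\varepsilon^{2/3}$ |
| Log-concave prior independent of $\varepsilon$ | $\varepsilon^{3-\sqrt5}$ |
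| Any log-concave prior, full posterior | $\varepsilon^{4/5}$ |
| Any log-concave prior, posterior mean | $\varepsilon^{6/7}$ |
| Any estimator, up to logarithms [ALM] | $\varepsilon$ |

The lower bounds rest on one mechanism. Changing the signal tilts the posterior exponentially. A log-concave posterior with small coordinate variances resists such tilts, so a posterior that is accurate at $0$ cannot follow the signal. Lemma 6 makes this precise with no loss in the dimension. Standard facts about log-concave measures are used as in [B, BGVV].

## 2. Basic properties of the posterior

In Sections 2 and 3 the noise level is $1$ and $\mu$ is a log-concave prior on a separable Hilbert space. When the signal is $u_0$, the posterior is
$$\mu_{u_0+W}(du)\propto\exp\big(\langle u_0,u\rangle+W(u)-\tfrac12\|u\|^2\big)\,\mu(du).\tag{2}$$
Let $m(u_0+W)$ be its mean. Let $P_U$ denote orthogonal projection onto $U$.

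**Lemma 5.** Let $U$ be a finite-dimensional subspace and let $\|v\|\le1$.

(a) Almost surely, the posterior law of $P_Uu$ is log-concave with covariance at most $I$.

(b) The variable $F=\|P_U(m(u_0+W)-u_0)\|$ satisfies $\mathbb Ee^{z(F-\mathbb EF)}\le e^{z^2/2}$ for all real $z$.

(c) $\big(\mathbb E\operatorname{Var}_{\mu_W}\langle v,u\rangle\big)^2\le\mathbb E\langle v,m(W)\rangle^2$.

(d) If $u$ is drawn from $\mu_{u_0+W}$, the total variance of $\|u-u_0\|$ is at most $2$.

*Proof.* First work in $\mathbb R^n$. The measure $\mu_y$ is log-concave relative to a standard Gaussian. By the Brascamp–Lieb inequality [BL], every 1-Lipschitz function $\varphi$ has posterior variance at most $1$. This gives (a).

The gradient of $y\mapsto\int\varphi\,d\mu_y$ is $\operatorname{Cov}_{\mu_y}(\varphi,u)$, which has norm at most $1$. In particular $Dm(y)=\operatorname{Cov}(\mu_y)$ and $m$ is 1-Lipschitz. Gaussian concentration gives (b). The Gaussian Poincaré inequality and the law of total variance give (d), for any 1-Lipschitz function of $u$. Gaussian integration by parts gives
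$$\mathbb E\operatorname{Var}_{\mu_W}\langle v,u\rangle=\mathbb E\big[\langle v,W\rangle\langle v,m(W)\rangle\big],$$
and (c) follows by Cauchy–Schwarz.

In general, choose an orthonormal basis whose first vectors span $U$, $v$ and $u_0$. Apply the above to the first $n$ coordinates of the unknown and of the data. By martingale convergence, the posteriors given these data converge weakly to the full posterior, together with their first two moments. This holds almost surely under the Bayesian marginal law of the data, and hence under the equivalent law of $u_0+W$. Part (a) passes to the limit.

The corresponding variables $F_n$ converge almost surely and are uniformly subgaussian about their means. So their means are bounded and they converge in $L^2$. This gives (b) and, with bounded convergence for the variances, (c). Finally, variance is lower semicontinuous under convergence in law. This gives (d) for finite-dimensional projections of $u-u_0$, and then for $u-u_0$ itself. ∎

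## 3. Log-concave measures resist tilting

**Lemma 6.** Let $X$ be a centred log-concave vector in $\mathbb R^k$, let $\Lambda(y)=\log\mathbb Ee^{\langle y,X\rangle}$, and let $\tau_1,\dots,\tau_k>0$. There is a random vector $g$ such that, for all $i$ and all $c\in\mathbb R^k$,
$$|g_i|\le\frac1{2\tau_i},\qquad\mathbb E\Lambda(g)\le2k,\qquad\mathbb E\langle c,g\rangle_+\ge\frac{3|c_i|}{32\sqrt{\operatorname{Var}X_i+2\tau_i^2}}.$$
If $\operatorname{Var}X_i\le\tau_i^2$, the last bound is at least $|c_i|/(20\tau_i)$.

*Proof.* Let $X'=X+(\tau_i\xi_i)_i$, with independent standard Laplace variables $\xi_i$. Then $X'$ has a density $e^{-V}$ with $V$ convex. It inherits from the Laplace density the bound $|V(x)-V(y)|\le\sum_i|x_i-y_i|/\tau_i$. Put
$$g=\tfrac12\nabla V(X').$$
The first bound is immediate.

Let $V$ be differentiable at $x$ and put $\gamma=\frac12\nabla V(x)$. Using convexity twice,
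$$\langle\gamma,y\rangle-V(y)\le\langle\gamma,x\rangle-\frac{V(x)+V(y)}2\le\langle\gamma,x\rangle-V\Big(\frac{x+y}2\Big).$$
Exponentiating and integrating in $y$ gives $\mathbb Ee^{\langle\gamma,X'\rangle}\le2^ke^{\langle\gamma,x\rangle}$. By Jensen's inequality the left side is at least $e^{\Lambda(\gamma)}$. Integration by parts gives $\mathbb E\langle\nabla V(X'),X'\rangle=k$. Hence $\mathbb E\Lambda(g)\le k\log2+k/2\le2k$.

Finally, let $T=2\sqrt{\operatorname{Var}X_i'}$ and $\chi(z)=\max(-1,\min(1,z/T))$. By integration by parts and Chebyshev's inequality,
$$\mathbb E|\langle c,\nabla V(X')\rangle|\ge\big|\mathbb E[\langle c,\nabla V(X')\rangle\chi(X_i')]\big|=|c_i|\,\mathbb E\chi'(X_i')\ge\frac{3|c_i|}{4T}.$$
Since $\mathbb E\nabla V(X')=0$, the left side equals $4\,\mathbb E\langle c,g\rangle_+$. It remains to note that $\operatorname{Var}X_i'=\operatorname{Var}X_i+2\tau_i^2$. ∎

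**Proposition 7.** Let $v_1,\dots,v_k$ have span $U$ and Gram matrix $G$, with $bI\le G\le I$ for some $b>0$. Write $B\theta=\sum\theta_iv_i$ and $\sigma_i^2=\mathbb E\operatorname{Var}_{\mu_W}\langle v_i,u\rangle$. Let $a_i>0$ satisfy $a_i\sigma_i\le\eta:=b/40$, and let $Q=\prod_i\{0,a_i\}$. Then
$$\rho^2:=\max_{\theta\in Q}\mathbb E\|P_Um(B\theta+W)-B\theta\|^2\ge c(b)\,|a|^2 .$$

*Proof.* Put $D_\theta=P_Um(B\theta+W)-B\theta$ and $D=\max_{\theta\in Q}\|D_\theta\|$. Lemma 5(b) and the subgaussian maximal inequality give
$$\mathbb ED\le\rho+\sqrt{2k}.\tag{3}$$

Condition on $W$. Let $X_i=\langle v_i,u-m(W)\rangle$ with $u\sim\mu_W$. Take $\Lambda$ and $g$ from Lemma 6 with $\tau_i=\eta/a_i$. Define a random vertex $\theta\in Q$ by
$$\theta_i=a_i\mathbf 1\{(Gg)_i>0\}.$$
By (2), $\mu_{B\theta+W}$ is the tilt of $\mu_W$ by $e^{\langle\theta,X\rangle}$. Therefore
$$\nabla\Lambda(\theta)=B^*\big(m(B\theta+W)-m(W)\big)=G\theta+B^*(D_\theta-D_0).$$
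Since $\Lambda$ is convex and nonnegative, $\langle g-\theta,\nabla\Lambda(\theta)\rangle\le\Lambda(g)$. Thus
$$\langle Gg,\theta\rangle\le|a|^2+\Lambda(g)+2|g-\theta|\,D,\qquad |g-\theta|\le(1+20/b)|a|.\tag{4}$$

Apply the last bound of Lemma 6 to the $i$-th row of $G$, and average over $W$ using Jensen's inequality. Since $\sigma_i\le\tau_i$,
$$\mathbb E\langle Gg,\theta\rangle=\sum_ia_i\,\mathbb E\big((Gg)_i\big)_+\ge\sum_i\frac{a_ib}{20\tau_i}=2|a|^2 .$$
Taking expectations in (4) and using (3), we obtain $|a|^2\le2k+C(b)|a|(\rho+\sqrt{2k})$. Hence
$$|a|^2\le C_1(k+\rho^2),\qquad C_1=C_1(b).\tag{5}$$

It remains to remove the term $k$. Apply (5) to the subfamily of indices with $a_i^2>2C_1$, whose value of $\rho$ is no larger. This gives $\sum_{a_i^2>2C_1}a_i^2\le2C_1\rho^2$.

For the other indices use Assouad's argument. Take $\theta$ uniform on $Q$, independent of $W$, and set $\hat\theta=B^{-1}P_Um(B\theta+W)$. Then $\rho^2\ge b\sum_i\mathbb E(\hat\theta_i-\theta_i)^2$. Given the other coordinates, the two values of $\theta_i$ produce Gaussian shifts at distance at most $a_i$. If $a_i^2\le2C_1$, the two-point bound gives $\mathbb E(\hat\theta_i-\theta_i)^2\ge c(b)a_i^2$. Adding the two estimates proves the claim. ∎

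We now return to general $\varepsilon$ and $\mathcal A$. Say that $\mathcal F$ *contains an $(N,k,A)$-array* if there are orthonormal vectors $h_1,\dots,h_N$, split into groups of size $k$, such that $A\sum_{i\in S}h_i\in\mathcal F$ whenever $S$ is a subset of one group. The set $S$ may be empty.

**Proposition 8.** Suppose $\mathcal F$ contains an $(N,k,A)$-array, and that for all $h$ in its span
$$\|\mathcal A^*\mathcal Ah\|\le\omega^2\|h\|,\qquad\|\mathcal Ah\|^2\ge b\,\omega^2\|h\|^2.$$
Put $a=A\omega/\varepsilon$. Then, with $c=c(b)>0$, every log-concave $\Pi$ satisfies
$$\sup_{f\in\mathcal F}R_2(\Pi,f)\ge c\,kA^2\qquad\text{or}\qquad R_\nu(\Pi,0)\ge c\,NA^2a^{-2\nu-2}\ \text{ for }\nu=1,2.$$
In particular, $a^{2\nu+2}\lesssim N/k$ implies $\mathcal R_\nu(\mathcal F)\gtrsim kA^2$.

*Proof.* Let $\mu$ be the law of $u=\mathcal Ax/\varepsilon$ for $x\sim\Pi$, and let $v_i=\mathcal Ah_i/\omega$. The Gram matrix of the $v_i$ lies between $bI$ and $I$. The signal $A\sum_Sh_i$ corresponds to $a\sum_Sv_i$. By duality, the first hypothesis gives
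$$\sum_{i\le N}\langle v_i,\mathcal Ax/\varepsilon\rangle^2\le(a/A)^2\|x\|^2\qquad(x\in H).\tag{6}$$
Hence $\sum_i\sigma_i^{2\nu}\le(a/A)^2R_\nu(\Pi,0)$, where for $\nu=2$ we use Lemma 5(c). If at least half of the indices have $\sigma_i>\eta/a$, the second alternative follows.

Otherwise some group has at least $k/2$ indices with $a\sigma_i\le\eta$. Apply Proposition 7 to them. Since $\|P_Uw\|^2\le b^{-1}\sum_i\langle v_i,w\rangle^2$, inequality (6) with $x=\bar f-f$ gives the first alternative. ∎

## 4. Laplace priors and the proof of Theorem 1

**Proposition 9.** Let $bI\le G\le I$ on $\mathbb R^n$, let $\lambda_i>0$, and let
$$\pi_y(dz)\propto\exp\Big(\langle y,z\rangle-\tfrac12\langle Gz,z\rangle-\sum_i\lambda_i|z_i|\Big)dz$$
have mean $m(y)$. Let $y=G\theta+\zeta+w$, with $\zeta\sim N(0,G)$ and fixed $\theta,w$. Put
$$S_\nu=\sum_i\big[\min(\theta_i^2,\lambda_i^2)+\min(1,\lambda_i^{-2\nu})\big].$$
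Then
$$\mathbb E\int|z-\theta|^2\,d\pi_y\le C(b)(S_1+|w|^2),\qquad\mathbb E|m(y)-\theta|^2\le C(b)(S_2+|w|^2).$$

*Proof. Step 1: one marginal.* Fix $y$ and $i$, and suppose $\lambda=\lambda_i\ge\lambda_0$, where $\lambda_0\ge 1$ is a large constant. In this step expectations are under $\pi_y$. Write $m_i=\mathbb Ez_i$ and $u_i=\lambda\,\mathbb E\operatorname{sgn}z_i$.

The density of $z_i$ has the form $p(x)=p(0)e^{-\lambda|x|-\phi(x)}$ with $\phi$ smooth and $\phi(0)=0$. By Prékopa's theorem $\phi''\ge0$. Also $\phi''\le1$, because $G_{ii}x^2/2-\phi(x)$ is a logarithmic Laplace transform and hence convex. With $\beta=-\phi'(0)$ we get
$$e^{\beta x-\lambda|x|-x^2/2}\le p(x)/p(0)\le e^{\beta x-\lambda|x|}.\tag{7}$$

*Case I: $|\beta|\le\lambda/2$.* By (7), $p(0)\le C\lambda$ and $\mathbb Ez_i^2\le C\lambda^{-2}$. Integrating $p'$ against $1$ and against $|x|$ gives
$$u_i=-\mathbb E\phi'(z_i),\qquad\lambda m_i=u_i/\lambda-\mathbb E\big[|z_i|\phi'(z_i)\big].$$
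Since $|\phi'(x)+\beta|\le|x|$, the first identity gives $|\beta|\le|u_i|+C$. The second then gives
$$|m_i|\le C\lambda^{-2}(1+|u_i|).\tag{8}$$

*Case II: $|\beta|>\lambda/2$.* Suppose $\beta>0$; the other sign is symmetric. For $l=0,1$ and $\lambda_0$ large, (7) gives
$$\int_{-\infty}^0|x|^lp\le p(0)\Big(\frac2{3\lambda}\Big)^{l+1},\qquad\int_0^\infty x^lp\ge p(0)\Big(\frac4{3\lambda}\Big)^{l+1}.$$
It follows that
$$u_im_i\ge\lambda|m_i|/3,\qquad|m_i|\ge\tfrac35\,\mathbb E|z_i|.\tag{9}$$
By log-concavity, $\mathbb Ez_i^2\le C(\mathbb E|z_i|)^2\le Cm_i^2$.

In both cases,
$$\operatorname{Var}z_i\le C(\lambda_i^{-2}+m_i^2).\tag{10}$$

*Step 2: the mean.* We adapt the basic inequality for the Lasso. By Brascamp–Lieb, $\operatorname{Cov}(\pi_y)\le b^{-1}I$, so $m$ is $b^{-1}$-Lipschitz. We may therefore assume that $w=0$ and that each $\theta_i$ either vanishes or satisfies $|\theta_i|>\lambda_i$.

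Let $e=m(y)-\theta$ and $r=Ge$, so that $|r|\le|e|$. Define $u_i$ as in Step 1 for all $i$. Integration by parts gives $r=\zeta-u$. We bound $r_ie_i$ in three situations.

- If $\theta_i\ne0$ or $\lambda_i<\lambda_0$, then $r_ie_i\le(|\zeta_i|+\lambda_i)|e_i|$.
- Otherwise $e_i=m_i$. In Case II, (9) gives $r_ie_i\le(|\zeta_i|-\lambda_i/3)_+|e_i|$.
- In Case I, (8) gives $r_ie_i\le C\lambda_i^{-2}(1+|\zeta_i|)|r_i|+C\lambda_0^{-2}r_i^2$.

Choose $\lambda_0$ so large that $C\lambda_0^{-2}\le b/2$. Set $\chi_i=|\zeta_i|+\lambda_i$ in the first situation. In the other two set $\chi_i=(|\zeta_i|-\lambda_i/3)_++\lambda_i^{-2}(1+|\zeta_i|)$. Summing over $i$,
$$b|e|^2\le\langle r,e\rangle\le\tfrac b2|e|^2+C|\chi|\,|e|.$$
Each $\zeta_i$ is Gaussian with variance at most $1$. Hence $\mathbb E|e|^2\le C(b)\,\mathbb E|\chi|^2\le C(b)S_2$.

*Step 3: the spread.* Return to general $\theta$ and $w$. We always have $\operatorname{Var}z_i\le1/b$. For $\lambda_i\ge\lambda_0$, combining this with (10) gives
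$$\operatorname{Var}z_i\le C(b)\big(\lambda_i^{-2}+\min(1,\theta_i^2)+(m_i-\theta_i)^2\big).$$
Sum over $i$, and use Step 2 and $S_2\le S_1$. ∎

**Proof of Theorem 1.** By scaling, let $\varepsilon=1$.

(a) The posterior is a product measure. Apply Proposition 9 to each coordinate, with $n=1$, $G=1$ and $\lambda=1/t_i$. A coordinate with $t_i=0$ contributes exactly $f_i^2$.

(b) Lemma 5(d) shows that $R_1(\Pi,0)<\infty$. We have $\sum t_i^2\le R_1(\Pi,0)$, and $\sum t_i^4\le R_2(\Pi,0)$ by Lemma 5(c). This shows that $t\in\ell^2$ and bounds the second part of $\Phi_\nu$.

For the first part, take a finite set $I$ of indices with $f_i\ne0$. Apply Proposition 7 with $b=1$, $v_i=\operatorname{sgn}(f_i)\psi_i$ and $a_i=\min(|f_i|,1/(40t_i))$. Every signal $B\theta$ that occurs satisfies $B\theta\prec f$. Hence
$$\sum_{i\in I}\min(f_i^2,t_i^{-2})\le C\sup_{f'\prec f}R_2(\Pi,f').$$
Take the supremum over $I$ and recall that $R_2\le R_1$. ∎

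**Proof of Corollary 2.** Let $\lambda$ be the $k$-th largest of the numbers $1/t_i$. Then
$$\sup_{\mathcal F}\Phi_\nu\ge k\lambda^2+\tfrac n2\min(1,\lambda^{-2\nu})\gtrsim k(n/k)^{1/(\nu+1)}.$$
The constant choice $t_i=(k/n)^{1/(2\nu+2)}$ attains this order. Apply Theorem 1. ∎

## 5. Priors that do not depend on the noise level

Here we use the slicing theorem of Klartag and Lehec [KL], which builds on a bound of Guan. In a standard equivalent form (see [BGVV]), it says that every log-concave probability density $p$ on $\mathbb R^n$ satisfies
$$\|p\|_\infty\le C^n\big(\det\operatorname{Cov}p\big)^{-1/2}\tag{11}$$
with a universal constant $C$.

**Proposition 10.** Let $\mathcal A=I$, let $\mathcal F$ be bounded, and let $\alpha>d/2$. Suppose that for all large $j$ the class $\mathcal F$ contains an $(N_j,k_j,A_j)$-array with
$$N_j\asymp2^{jd},\qquad A_j2^{j\alpha}\to\infty,\qquad k_jA_j^2\gtrsim(A_j2^{-j\alpha})^{1-d/(2\alpha)}.$$
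Then no fixed log-concave $\Pi$ satisfies $\sup_{\mathcal F}R_2(\Pi,f)=o(\varepsilon^{2-d/\alpha})$.

*Proof.* Suppose that $\Pi$ does. It has a finite second moment [B]. Let $K_\varepsilon(f)$ be the Kullback–Leibler divergence $\mathrm{KL}(P_f\,\|\,P_\Pi)$, where $P_f$ is the law of the data and $P_\Pi=\int P_x\,\Pi(dx)$.

*Step 1: the divergence is small.* We use the mismatched estimation identity (see [V]) and recall its derivation. Let $B_t$ be a cylindrical Brownian motion on $H$, and let
$$Z_t=\int\exp\big(B_t(x-f)-\tfrac t2\|x-f\|^2\big)\,\Pi(dx).$$
This is $dP_\Pi/dP_f$ evaluated at the data $f+B_t/t$, whose noise level is $t^{-1/2}$. So $K_{t^{-1/2}}(f)=-\mathbb E\log Z_t$.

By Doob's inequality, the supremum of the integrand over $t\le T$ has expectation at most $C(1+T\|x-f\|^2)$. Hence the stochastic Fubini theorem applies. It gives $dZ_t=Z_t\langle\bar f_t-f,dB_t\rangle$, where $\bar f_t$ is the posterior mean. By Itô's formula,
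$$K_\varepsilon(f)=K_{\varepsilon_0}(f)+\frac12\int_{\varepsilon_0^{-2}}^{\varepsilon^{-2}}\mathbb E\|\bar f_t-f\|^2\,dt .$$
By Jensen's inequality, $K_{\varepsilon_0}(f)\le\int\|x-f\|^2d\Pi/(2\varepsilon_0^2)$, which is bounded on $\mathcal F$. Our assumption therefore yields
$$\sup_{f\in\mathcal F}K_\varepsilon(f)=o(\varepsilon^{-d/\alpha}).\tag{12}$$

*Step 2: the prior covariance is small.* Let $s_1^2\ge s_2^2\ge\cdots$ be its eigenvalues. They tend to zero. Suppose $s_n>0$, and project the data on the first $n$ eigenvectors. By (11), the projection of $P_\Pi$ has density at most $(C/s_n)^n$. The projection of $P_0$ has entropy $\frac n2\log(2\pi e\varepsilon^2)$. Hence
$$K_\varepsilon(0)\ge n\log(cs_n/\varepsilon).$$
Taking $\varepsilon=cs_n/e$ and using (12), we obtain $s_n\lesssim n^{-\alpha/d}$.

*Step 3: some signal has large divergence.* Take the $j$-th array and drop the index $j$. Let $n=\lfloor N/2\rfloor$, and let $\tau=C2^{-j\alpha}$ with $C$ so large that $s_n\le\tau$. Let $P$ be the projection onto the orthogonal complement of the prior mean and the first $n-1$ eigenvectors.

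Then $\sum_{i\le N}\|Ph_i\|^2\ge N/2$. So for some group, the Gram matrix $G$ of the vectors $Ph_i$ has trace at least $k/2$. We restrict to this group.

Under $\Pi$, the variables $X_i=\langle x,Ph_i\rangle$ are centred and have variance at most $\tau^2$. Take $g$ from Lemma 6 with all $\tau_i=\tau$, and set
$$w=\sum_ig_iPh_i,\qquad f=A\sum_i\mathbf 1\{(Gg)_i>0\}\,h_i\in\mathcal F.$$
Then $\|w\|^2\le k/(4\tau^2)$, and
$$\mathbb E\langle w,f\rangle=A\sum_i\mathbb E\big((Gg)_i\big)_+\ge \frac{kA}{40\tau}.$$
For each value of $g$, the variational formula for relative entropy, applied to the statistic $Y(w)$, gives
$$K_\varepsilon(f)\ge\langle w,f\rangle-\Lambda(g)-\tfrac12\varepsilon^2\|w\|^2 .$$
Choose $\varepsilon^2=A\tau/10$ and average over $g$. Since $A/\tau\to\infty$,
$$\sup_{\mathcal F}K_\varepsilon\ge k\Big(\frac A{80\tau}-2\Big)\gtrsim\frac{kA^2}{\varepsilon^2}\gtrsim\varepsilon^{-d/\alpha}.$$
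These values of $\varepsilon$ tend to zero as $j\to\infty$, which contradicts (12). ∎

## 6. Proof of Theorem 3

On level $j$, the ball $\mathcal B$ contains two arrays:

- a sparse array with $k=1$ and $A=2^{-js'}$;
- a dense array with $k=N_j$ and $A\asymp2^{-j(s+d/2)}$.

Put $\rho_j=2^{-js'}/\varepsilon$.

**(a) Lower bound.** Apply Proposition 8 with $\omega=b=1$. The dense array with $A\asymp\varepsilon$ gives the lower bound $r(s)$. The sparse array with $\rho_j^{2\nu+2}\asymp N_j$ gives the lower bound $2^{-2js'}\asymp r((\nu+1)s')$.

**(a) Upper bound.** Take $t_{ji}=\varepsilon/\lambda_j$. Since $\min(x^2,\lambda^2)\le|x|^p\lambda^{2-p}$, the contribution of level $j$ to $\Phi_\nu/\varepsilon^2$ is at most
$$\min\{N_j\lambda_j^2,\ \rho_j^p\lambda_j^{2-p},\ \rho_j^2\}+N_j\min(1,\lambda_j^{-2\nu}).\tag{13}$$
Let $\gamma_1=s'p/(2-p)$, $\gamma_2=d/(2\nu)$ and $\gamma=(\gamma_1+\gamma_2)/2$. Then $\gamma_1-\gamma_2$ has the sign of $(\nu+1)s'-s$.

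Suppose $\gamma_1>\gamma_2$. Choose $J$ with $2^{J(s+d/2)}\asymp1/\varepsilon$, so that $\rho_J^p\asymp N_J$. Put $\lambda_j=2^{\gamma(j-J)_+}$, but set $\lambda_j=\infty$ once $\rho_j\le1$. The terms (13) are $O(N_j)$ for $j\le J$, and they are bounded by a decaying geometric sequence beyond $J$. The truncated levels contribute $O(1)$. So $\Phi_\nu\lesssim\varepsilon^2N_J\asymp r(s)$.

Suppose $\gamma_1\le\gamma_2$. Choose $J$ with $\rho_J^{2\nu+2}\asymp N_J$. Put $\lambda_j=\rho_J2^{\gamma(j-J)}$ for $j\le J$ and $\lambda_j=\infty$ for $j>J$. The levels $j>J$ contribute $O(\rho_J^2)$. A level $j\le J$ contributes at most
$$C\rho_J^2\big(2^{(j-J)(2-p)(\gamma-\gamma_1)}+2^{(j-J)2\nu(\gamma_2-\gamma)}\big).$$
So $\Phi_\nu\lesssim\varepsilon^2\rho_J^2\asymp r((\nu+1)s')$, with an extra factor $J$ if $\gamma_1=\gamma_2$. In both cases apply Theorem 1(a).

**(b)** Let $\alpha=\sigma+d/2$, so that $r(\sigma)=\varepsilon^{2-d/\alpha}$. Direct calculation gives
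$$\frac{4s}{s+d/2+\alpha}\ge2-\frac d\alpha\iff\sigma\le s,\qquad\frac{4s'}{s'+\alpha}\ge2-\frac d\alpha\iff\sigma\le\sigma_*,\tag{14}$$
and the cases of equality correspond.

If $\sigma=s$, the lower bound follows from (a). If $\sigma=\sigma_*$, apply Proposition 10 to the sparse arrays. Its hypotheses hold because $\alpha>s'$ and the second inequality in (14) is an equality.

For the upper bound take $t_{ji}=2^{-j\alpha}$. The second part of $\Phi_1$ is
$$\sum_jN_j\min(\varepsilon^2,2^{-2j\alpha})\asymp\varepsilon^{2-d/\alpha}.\tag{15}$$
With $u_j=\varepsilon^22^{j\alpha}$, level $j$ of the first part is at most a constant times
$$\min\{2^{jd}u_j^2,\ 2^{-js'p}u_j^{2-p},\ 2^{-2js'}\}.$$
This sequence has three geometric pieces, of which the first increases and the last decreases. The breakpoints are at $u_j=2^{-j(s+d/2)}$ and $u_j=2^{-js'}$. The values there are $\varepsilon^{4s/(s+d/2+\alpha)}$ and $\varepsilon^{4s'/(s'+\alpha)}$.

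By (14), both values are at most $r(\sigma)$, and they coincide only if $s=\sigma_*$. So the middle piece is constant only in that case. The sum is therefore $O(r(\sigma))$, with an extra logarithm if $s=\sigma_*$.

**(c)** Use the dense array on a level with $N_jA^2\asymp Mr(s)$. For a large enough constant $M$, the first alternative of Proposition 8 is impossible. With $M$ fixed we have $A\asymp\varepsilon$, so the second alternative gives $R_2(\Pi_\varepsilon,0)\gtrsim r(s)$. ∎

## 7. Proof of Theorem 4

Put $\ell=\nu+1$.

**An array of images.** Fix an integer $M\ge2\kappa$. Let $\beta$ be the B-spline of degree $M$ with equally spaced knots and support $[0,1]$. Let $h$ be the multiple of $\beta^{(M)}(x_d)\mathbf 1_{[0,1]^d}(x)$ with $\|h\|_2=1$. This function is constant on finitely many boxes, and it is the $M$-th derivative in $x_d$ of a bounded function supported in the unit cube.

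For $\delta=2^{-j}$ set
$$h_i(x)=\delta^{-d/2}h(x/\delta-i),\qquad i\in\{0,\dots,2^j-1\}^d,$$
and group these functions by the value of $i_d$. Each group lies in a slab of thickness $\delta$, and its jumps lie on $O(\delta^{1-d})$ faces of diameter $O(\delta)$. Hence both $\mathcal E$ and $\mathcal V$ contain an array with
$$N=\delta^{-d},\qquad k=\delta^{1-d},\qquad A=\delta^{d/2}/\|h\|_\infty,\qquad kA^2\asymp\delta.$$

The derivative structure gives $\|\sum c_ih_i\|_{H^{-M}}\lesssim\delta^M|c|$. By interpolation, $\|\sum c_ih_i\|_{H^{-2\kappa}}\lesssim\delta^{2\kappa}|c|$.

For a bound in the other direction, choose $\varphi\in C_c^\infty((0,1)^d)$ with $\langle h,\varphi\rangle=1$, and rescale it in the same way. Then $\|\sum c_i\varphi_i\|_{H^\kappa}\lesssim\delta^{-\kappa}|c|$. By duality, $\|\sum c_ih_i\|_{H^{-\kappa}}\gtrsim\delta^\kappa|c|$. So by (1), Proposition 8 applies with $\omega\asymp\delta^\kappa$ and with $b$ independent of $\delta$.

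**Lower bounds.** For (a), choose $\delta$ with $\delta^{d+2\kappa+1/\ell}\asymp\varepsilon^2$. Then $a^{2\ell}\asymp1/\delta=N/k$, and Proposition 8 gives $\mathcal R_\nu\gtrsim\delta$.

For (b), the definition of $\alpha$ is equivalent to
$$(\alpha+d/2)\big(1-d/(2\alpha)\big)=1,\tag{16}$$
and $\alpha>d/2$. So the hypotheses of Proposition 10 hold.

**Wavelet coefficients.** On both classes,
$$\|f_j\|_\infty\lesssim2^{-jd/2},\qquad\|f_j\|_1\lesssim2^{j(d/2-1)},\qquad\|f_j\|_2^2\lesssim2^{-j}.\tag{17}$$
The first bound follows from $|f|\le1$, and the third follows from the first two. For $\mathcal V$, the second is the embedding $BV\subset B^1_{1,\infty}$. For $\mathcal E$, it holds because only $O(2^{j(d-1)})$ coefficients on level $j$ are nonzero. Indeed, for $j\ge1$ a coefficient vanishes unless the supporting cube of the wavelet meets the exceptional set.

**Upper bound in (a).** Choose $J$ with $2^{-J(d+2\kappa+1/\ell)}\asymp\varepsilon^2$. By (1) and the wavelet characterization of $H^{-\kappa}$, there are constants $c_0,b>0$ such that the vectors $v_{ji}=c_02^{j\kappa}\mathcal A\psi_{ji}$, $j\le J$, have Gram matrix between $bI$ and $I$. Use the prior
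$$x=\sum_{j\le J}\sum_ic_0\,\varepsilon\,2^{j\kappa}z_{ji}\,\psi_{ji},\qquad z_{ji}=\xi_{ji}/\lambda_j,\qquad\lambda_j=2^{j/(2\ell)}.$$
The posterior of $z$ is the measure in Proposition 9, with
$$\theta_{ji}=\frac{f_{ji}}{c_0\varepsilon2^{j\kappa}},\qquad w_{ji}=\frac{\langle v_{ji},\mathcal Af_{>J}\rangle}\varepsilon,$$
where $f_{>J}$ is the part of $f$ on levels above $J$.

Put $T=2^{J(d-1+1/\ell)}$. By (1) and (17), $|w|^2\lesssim\varepsilon^{-2}2^{-J(2\kappa+1)}\asymp T$. On $\mathcal E$,
$$S_\nu\lesssim\sum_{j\le J}\big(2^{j(d-1)}\lambda_j^2+2^{jd}\lambda_j^{-2\nu}\big)\asymp T.$$
On $\mathcal V$ with $\kappa=0$ and $d\ge2$, replace the first summand by $\lambda_j\|\theta_j\|_1\lesssim\lambda_j2^{j(d/2-1)}/\varepsilon$. These terms increase geometrically, and their sum is again $O(T)$. In either case Proposition 9 gives
$$R_\nu\lesssim\varepsilon^22^{2J\kappa}\,T+\|f_{>J}\|^2\lesssim2^{-J},$$
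which is the claimed rate.

**Upper bound in (b).** Apply Theorem 1(a) with $t_{ji}=2^{-j\alpha}$, completing the wavelets to a basis of $H$ by vectors with $t=0$. The second part of $\Phi_1$ is (15). By (17), the first part is at most a constant times
$$\sum_j\min\big(\varepsilon^22^{j(\alpha+d/2-1)},\ 2^{-j}\big)\asymp\varepsilon^{2/(\alpha+d/2)}.$$
By (16), this equals $\varepsilon^{2-d/\alpha}$. ∎

## 8. Comparisons and scope

**The posterior mode.** In the proof of Theorem 4(a), choose instead $2^{-J(d+2\kappa)}\asymp\varepsilon^2$ and $\lambda_j=\lambda=C\sqrt J$ with $C$ large. The error $e$ of the mode satisfies $Ge=\zeta+w-u$. Here $|u_i|\le\lambda$, and $u_ie_i=\lambda|e_i|$ whenever $\theta_i=0$. The usual Lasso argument, as in Step 2 of Proposition 9, gives
$$\mathbb E|e|^2\lesssim\lambda^2\,\#\operatorname{supp}\theta+1+|w|^2.$$
So the mode has risk $O(\varepsilon^{2/(d+2\kappa)}\log^2(1/\varepsilon))$ on $\mathcal E$. It beats the posterior mean of every log-concave prior by a power of $\varepsilon$.

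**Linear estimators.** The first row of the table follows from a standard calculation. Average the risk of an affine estimator $c+TY$ over signals $A\sum_{i\in S}\pm h_i$, with $S$ a random group and with random signs. The result is at least
$$\sum_i\big[(k/N)A^2(1-T_{ii})^2+\varepsilon^2T_{ii}^2\big]\gtrsim\min(\delta,\ \varepsilon^2\delta^{-d}).$$
This gives the lower bound $\varepsilon^{2/(d+1)}$. By (17), wavelet projection attains it.

**A conflicting claim.** The main theorem of the preprint [DFG] states that the fixed Laplace prior with scales $t_l=l^{-1/2-s/d}$, in single-index notation, contracts at the minimax rate at every $f\in B^s_{1,1}$ for $s>d/2$. Theorem 3(b) rules out a uniform version. The pointwise statement also fails, as the following example shows.

Let $f_l=l^{1/2-s/d}/\log^2l$ for $l=2,4,8,\dots$, and let $f_l=0$ otherwise. Then $f\in B^s_{1,1}$. At the noise level $\varepsilon^2=4t_lf_l$ we have $\lambda=\varepsilon/t_l\to\infty$ and $f_l/\varepsilon=\lambda/4$. With probability tending to one, coordinate $l$ is in Case I of Proposition 9, so its posterior stays at size $O(t_l)=o(f_l)$. The error is then at least $f_l/2=\varepsilon^{1-d/(2s)+o(1)}$. This exceeds the minimax rate $\varepsilon^{1-d/(2s+d)}$ by a power of $\varepsilon$.

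**Scope.** The results concern worst-case squared error under Gaussian noise. The lower bounds for images use thin layers, so they do not determine the rate for subclasses with smooth, well-separated boundaries. They also do not restrict priors that are not log-concave, such as the Besov–Bernoulli priors of [HJV] or the hierarchical and heavy-tailed priors of [AS, ACE]. Theorem 4 shows that giving up log-concavity is necessary if the posterior, or its mean, is to recover general images with edges at the optimal rate.
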